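\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\inj}{\mathrm{inj}}

\title[Injective norms of Gaussian tensors without chaining]
{Injective norms of Gaussian tensors without chaining:\\
a short proof of Boedihardjo's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boedihardjo's bound on the expected injective norm
of a tensor with independent Gaussian entries of arbitrary variances. The
proof is one Sudakov--Fernique comparison with an explicit process, and uses
no covering numbers, chaining or moment method. It improves the leading
constant and reduces the error term from $r^3(\ln d)^2$ to $r^{5/2}\ln d$.
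A second choice of comparison process gives the optimal order $\sqrt{\ln d}$,
and a short proof of the two-sided bounds of Lata\l a--van Handel--Youssef
and Dai--Wang.
\end{abstract}

\maketitle

\section{Introduction}

Let $d,r\in\mathbb N$. For $i=(i_1,\dots,i_r)\in[d]^r$, let $b_i$ be real
numbers and let $g_i$ be independent standard Gaussian variables. Put
\[
 Z=\sum_{i\in[d]^r}b_ig_i\,e_{i_1}\otimes\dots\otimes e_{i_r},\qquad
 \|Z\|_{\inj}=\sup_{\|x_1\|_2,\dots,\|x_r\|_2\le1}
 \langle Z,x_1\otimes\dots\otimes x_r\rangle .
\]
A \emph{$k$-fibre} of an array is a vector in $\R^d$ obtained by fixing all
indices except the $k$th. Let $\F_k$ be the list of the $d^{r-1}$ $k$-fibres
of $(b_i)$, and set
\[
 \sigma_k=\max_{a\in\F_k}\|a\|_2,\qquad b=\max_i|b_i| .
\]
Boedihardjo \cite[Theorem 1.1]{Boe} proved that, for a universal constant $C$,
\begin{equation}\label{eq:boe}
 \E\|Z\|_{\inj}\le\sqrt{2r}\sum_{k=1}^r\sigma_k+Cr^3(\ln d)^2\,b .
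\end{equation}
Our purpose is to give a short proof of the following stronger inequality.

\begin{theorem}\label{thm:main}
For all $d,r\in\mathbb N$ and $0<\varepsilon\le1$,
\[
 \E\|Z\|_{\inj}\le(1+\varepsilon)\sqrt r\sum_{k=1}^r\sigma_k
 +\frac4\varepsilon\,r^{5/2}(\ln d)\,b .
\]
\end{theorem}

Taking $\varepsilon=2/5$ gives \eqref{eq:boe} with $C=15$, because
$7/5<\sqrt2$ and $\ln d\le(\ln d)^2/\ln2$ for every $d\in\mathbb N$.

\subsection*{Previous work}
For matrices ($r=2$), Bandeira and van Handel \cite{BvH} proved the bound
$(1+\varepsilon)(\sigma_1+\sigma_2)+C_\varepsilon b\sqrt{\ln d}$ by the moment
method. Van Handel \cite{vH} obtained a bound with $\ln d$ in place of
$\sqrt{\ln d}$ from the Sudakov--Fernique inequality and a spectral
decomposition of the matrix of variances. Lata\l a, van Handel and Youssef
\cite{LvHY} built on both results to prove Lata\l a's conjecture that the
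expected norm is comparable to the expected largest norm of a row or column.

For higher orders, the bounds of Bandeira, Gopi, Jiang, Lucca and Rothvoss
\cite{BGJLR} and of Aden-Ali \cite{AA} involve sums of variances over
higher-dimensional slices, and do not imply \eqref{eq:boe}. Boedihardjo's
proof bounds the increments of $Z$ by those of a simpler process plus an error
metric. The covering numbers of this metric are estimated by Maurey's empirical
method and Bernstein's inequality. The metric is then dominated by an
ultrametric, which is embedded in Hilbert space and handled by generic chaining.

Recently Dai and Wang \cite[Theorem 1.1]{DW} proved the two-sided estimate
\begin{equation}\label{eq:dw}
 \E\|Z\|_{\inj}\asymp_r\max_k\sigma_k+\max_n b_n^*\sqrt{\ln(n+1)},
\end{equation}
where $(b_n^*)$ is the decreasing rearrangement of $(|b_i|)$. Their proof
combines generic chaining, van Handel's contraction principle, entropy
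estimates for ellipsoids, and a localization scheme proposed by Bednorz,
Martynek and Meller \cite{BMM}. The dependence of the constants on $r$ is left
unspecified, so \eqref{eq:dw} does not contain \eqref{eq:boe}.

\subsection*{What is new}
We use only the following two textbook facts, both of which are also used
in \cite{Boe}.

\smallskip
\noindent\textbf{Sudakov--Fernique inequality} \cite[Theorem 7.2.11]{Ver}.
If two centred Gaussian processes on a countable set satisfy
$\E(X_x-X_y)^2\le\E(Y_x-Y_y)^2$ for all $x,y$, then
$\E\sup_xX_x\le\E\sup_xY_x$.

\smallskip
\noindent\textbf{Gaussian maximal inequality}
\cite[Theorem 5.5 and Section 2.5]{BLM}.
If $f_1,\dots,f_N\colon\R^d\to\R$ are $K$-Lipschitz and $g$ is a standard
Gaussian vector, then
\begin{equation}\label{eq:max}
 \E\max_nf_n(g)\le\max_n\E f_n(g)+K\sqrt{2\ln N}.
\end{equation}

The rest of the machinery is replaced by two elementary observations. First,
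we compare two points through their coordinatewise minimum in absolute value.
This reduces the problem to finding a Gaussian process in two real variables
with large enough increments (Lemma~\ref{lem:comp}). Second, a three-term
formula gives such a process (Lemma~\ref{lem:three}). Its first term yields the
comparison process of \cite{vH,Boe}. The idea of correcting that process by
one that is quadratic in the coordinates is van Handel's \cite{vH}; our
correction is explicit and needs no spectral decomposition.

Section~\ref{sec:proof} is the entire proof of Theorem~\ref{thm:main}, and
hence of \eqref{eq:boe}. Section~\ref{sec:sharp} is a supplement, in which the
same comparison lemma gives the following sharper bounds.

\begin{theorem}\label{thm:sharp}
Let $R_k$ be the largest Euclidean norm of a $k$-fibre of $Z$. For all
$d,r\in\mathbb N$,
\begin{gather}
 \max_k\E R_k\le\E\|Z\|_{\inj}\le7\sqrt r\sum_{k=1}^r\E R_k,\label{eq:fibre}\\
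 \E\|Z\|_{\inj}\le\sqrt{2r}\sum_{k=1}^r\sigma_k+42\,r^2\sqrt{\ln d}\;b.
 \label{eq:opt}
\end{gather}
\end{theorem}

Inequality \eqref{eq:fibre} is the fibre form of \eqref{eq:dw}, and for $r=2$
it is the operator norm case of \cite[Corollary 4.1]{LvHY}. Only its proof and
the explicit constant are new. Inequality \eqref{eq:opt} keeps the leading
constant of \eqref{eq:boe} and appears to be new for $r\ge3$. Diagonal tensors
show that its factor $\sqrt{\ln d}$ is of optimal order.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If $r=1$ or $d=1$, then $Z$ consists of a single fibre, so
$\E\|Z\|_{\inj}=\E R_1\le\sigma_1$ and both theorems are trivial. From now on
assume $r,d\ge2$ and $b>0$, and put $L=\sqrt{2r\ln d}\ge1$.

Let $T$ be a countable dense subset of $(S^{d-1})^r$. For
$x=(x_1,\dots,x_r)\in(\R^d)^r$, write $x_{kj}$ for the $j$th coordinate of
$x_k$, and put $x^i=\prod_kx_{ki_k}$. By multilinearity and continuity,
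\[
 \|Z\|_{\inj}=\sup_{x\in T}Z(x),\qquad Z(x)=\sum_ib_ig_ix^i .
\]
For $x\in T$, $k\in[r]$ and $j\in[d]$, define $p_{kj}(x)\ge0$ by
\[
 p_{kj}(x)^2=\sum_{i:\,i_k=j}b_i^2\prod_{l\ne k}x_{li_l}^2 .
\]
The weights $\prod_{l\ne k}x_{li_l}^2$ sum to one over $(i_l)_{l\ne k}$. So the
vector $(p_{kj}(x)^2)_j$ is a convex combination of the vectors $(a_j^2)_j$,
$a\in\F_k$, and therefore
\begin{equation}\label{eq:conv}
 \sum_jw_j\,p_{kj}(x)^2\le\max_{a\in\F_k}\sum_jw_ja_j^2
 \qquad\text{for all }w\in\R^d .
\end{equation}

Call a centred Gaussian process $G(s,p)$, indexed by $s\in\R$ and $p\ge0$,
\emph{dominating} if
\[
 \E\bigl(G(s,p)-G(t,q)\bigr)^2\ge(s-t)^2p^2
 \qquad\text{whenever }|s|\ge|t|\text{ and }p,q\ge0 .
\]

\begin{lemma}\label{lem:comp}
If $G_{kj}$, $k\in[r]$, $j\in[d]$, are independent dominating processes, then
\[
 \E\|Z\|_{\inj}\le\sqrt r\sum_{k=1}^r\E\sup_{x\in T}W_k(x),
 \qquad\text{where}\quad
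 W_k(x)=\sum_{j=1}^dG_{kj}\bigl(x_{kj},p_{kj}(x)\bigr).
\]
\end{lemma}

\begin{proof}
Fix $x,y\in T$. Let $m_{kj}$ be whichever of $x_{kj},y_{kj}$ has the smaller
absolute value (either one in case of a tie). Changing one factor at a time
gives
\[
 |x^i-m^i|\le\sum_{k=1}^r|x_{ki_k}-m_{ki_k}|\prod_{l\ne k}|x_{li_l}|,
\]
and the same holds with $y$ in place of $x$. Adding the two inequalities bounds
$|x^i-y^i|$ by a sum of $2r$ terms, at most $r$ of which are nonzero. By
Cauchy--Schwarz, $(x^i-y^i)^2$ is at most $r$ times the sum of their squares.
Multiplying by $b_i^2$ and summing over $i$, we get
\[
 \E\bigl(Z(x)-Z(y)\bigr)^2\le r\sum_{k,j}
 \Bigl[(x_{kj}-m_{kj})^2p_{kj}(x)^2+(y_{kj}-m_{kj})^2p_{kj}(y)^2\Bigr].
\]
If $m_{kj}=y_{kj}$, then $|x_{kj}|\ge|y_{kj}|$ and the bracket equals
\[
 (x_{kj}-y_{kj})^2p_{kj}(x)^2\le
 \E\bigl(G_{kj}(x_{kj},p_{kj}(x))-G_{kj}(y_{kj},p_{kj}(y))\bigr)^2 .
\]
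By symmetry, the bracket has the same upper bound if $m_{kj}=x_{kj}$. By
independence, the process $W=\sqrt r\sum_kW_k$ thus satisfies
$\E(Z(x)-Z(y))^2\le\E(W(x)-W(y))^2$. Now apply the Sudakov--Fernique inequality.
\end{proof}

\begin{lemma}\label{lem:three}
If $\lambda>0$ and $g,g',g''$ are independent standard Gaussian variables, then
\[
 G(s,p)=g\,sp+\lambda g's|s|+\lambda^{-1}g''p^2
\]
is dominating.
\end{lemma}

\begin{proof}
Let $|s|\ge|t|$ and $p,q\ge0$. Square the identity $sp-tq=(s-t)p+t(p-q)$, drop
the term $t^2(p-q)^2$, and use $p|p-q|\le|p^2-q^2|$. This gives
\begin{equation}\label{eq:scalar}
\begin{aligned}
 (s-t)^2p^2&\le(sp-tq)^2+2|t|\,|s-t|\,|p^2-q^2|\\
 &\le(sp-tq)^2+\lambda^2t^2(s-t)^2+\lambda^{-2}(p^2-q^2)^2 .
\end{aligned}
\end{equation}
The number $\bigl|s|s|-t|t|\bigr|$ equals $(|s|+|t|)|s-t|$ if $st\ge0$, and
$s^2+t^2$ if $st<0$. In both cases it is at least $|t|\,|s-t|$. So the last
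line of \eqref{eq:scalar} is at most $\E(G(s,p)-G(t,q))^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma~\ref{lem:comp} to independent copies of the process in
Lemma~\ref{lem:three}. For fixed $k$, and with standard Gaussian vectors
$g,g',g''$ in $\R^d$, we have
\begin{align*}
 W_k(x)&=\sum_jg_jx_{kj}p_{kj}(x)+\lambda\sum_jg'_jx_{kj}|x_{kj}|
   +\frac1\lambda\sum_jg''_jp_{kj}(x)^2\\
 &\le\max_{a\in\F_k}\Bigl(\sum_ja_j^2g_j^2\Bigr)^{1/2}
   +\lambda\max_{j,\pm}(\pm g'_j)
   +\frac1\lambda\max_{a\in\F_k}\sum_ja_j^2g''_j ,
\end{align*}
by Cauchy--Schwarz, $\|x_k\|_2=1$ and \eqref{eq:conv}. Each of the three maxima
is over at most $d^r$ functions. Their means are at most $\sigma_k$, $0$ and
$0$, and their Lipschitz constants are at most $b$, $1$ and
$\max_a(\sum_ja_j^4)^{1/2}\le b\sigma_k$, respectively. By \eqref{eq:max},
\begin{equation}\label{eq:three}
 \E\sup_{x\in T}W_k(x)\le(\sigma_k+bL)+\lambda L+\frac{b\sigma_kL}{\lambda}.
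\end{equation}
For $\lambda=bL/\varepsilon$ the right side is at most
$(1+\varepsilon)\sigma_k+2bL^2/\varepsilon$. Sum over $k$, multiply by
$\sqrt r$, and recall that $L^2=2r\ln d$.
\end{proof}

\section{Supplement: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $(B(u))_{u\in\R}$ be a two-sided standard Brownian motion with $B(0)=0$.
Define
\[
 H(s,p)=2p^2B\bigl(s|s|/p^2\bigr)\quad(p>0),\qquad H(s,0)=0 .
\]

\begin{lemma}\label{lem:bm}
The process $H$ is dominating. For each $\mu>0$ there is a random variable
$\xi$, distributed as the maximum of two independent exponential variables of
mean one, such that
\begin{equation}\label{eq:drift}
 H(s,p)\le\mu s^2+\frac2\mu\,\xi p^2\qquad\text{for all }s\in\R,\ p\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $|s|\ge|t|$ and $\Delta=\E(H(s,p)-H(t,q))^2$. If $st\le0$, the two
variables are independent, so $\Delta\ge4s^2p^2\ge(s-t)^2p^2$. If $st>0$, then
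\[
 \Delta/4=s^2p^2+t^2q^2-2\min(s^2q^2,t^2p^2).
\]
Bound the minimum by $\theta s^2q^2+(1-\theta)t^2p^2$ with $\theta=t^2/(2s^2)$.
The terms containing $q$ cancel, and
\[
 \Delta/4\ge(s^2-2t^2+t^4/s^2)\,p^2=(1+t/s)^2(s-t)^2p^2\ge(s-t)^2p^2 .
\]
Inequality \eqref{eq:drift} holds with
$\xi=\sup_{u\in\R}(\mu B(u)-\mu^2|u|/2)$. The suprema over $u\ge0$ and over
$u\le0$ are independent. Each reaches a level $h>0$ with probability $e^{-h}$,
by optional stopping for the continuous martingale $e^{\mu B(u)-\mu^2u/2}$,
$u\ge0$, which starts at $1$ and tends to $0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:fibre}]
Taking all $x_l$ with $l\ne k$ to be basis vectors shows that
$R_k\le\|Z\|_{\inj}$. For the upper bound, apply Lemma~\ref{lem:comp} to
independent copies of $H$. For fixed $k$, \eqref{eq:drift} and \eqref{eq:conv}
give
\[
 \sup_{x\in T}W_k(x)\le\mu+\frac2\mu\max_{a\in\F_k}\sum_ja_j^2\xi_j ,
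\]
with independent copies $\xi_j$ of $\xi$. The maximum of the two exponential
variables is at most their sum, which is distributed as half the sum of four
independent squared standard Gaussians. Hence
\[
 \E\max_{a\in\F_k}\sum_ja_j^2\xi_j\le2M_k,\qquad\text{where}\quad
 M_k=\E\max_{a\in\F_k}\sum_ja_j^2g_j^2 .
\]
The choice $\mu=2\sqrt{M_k}$ gives $\E\sup_xW_k(x)\le4\sqrt{M_k}$.

Harris's inequality \cite[Theorem 2.15]{BLM} says that coordinatewise
decreasing functions of independent variables are nonnegatively correlated.
Applying it to the variables $g_j^2$, and using that the $k$-fibres of $Z$ are
independent, we obtain
\[
 \PP\Bigl(\max_{a\in\F_k}\sum_ja_j^2g_j^2\le u\Bigr)
 \ge\prod_{a\in\F_k}\PP\Bigl(\sum_ja_j^2g_j^2\le u\Bigr)=\PP(R_k^2\le u).
\]
Thus $M_k\le\E R_k^2$. Since $R_k$ is a $b$-Lipschitz function of $(g_i)$, the
Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM} gives
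$\operatorname{Var}R_k\le b^2$. Also $\E R_k\ge b\sqrt{2/\pi}$, by looking at
one entry. So $4\sqrt{M_k}\le4\sqrt{1+\pi/2}\;\E R_k\le7\,\E R_k$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:opt}]
We replace the middle term of the process in Lemma~\ref{lem:three}. With
$g,H,g''$ independent, let
\[
 G(s,p)=g\,sp+H\bigl(s,\min(p,\lambda|s|)\bigr)+\lambda^{-1}g''p^2 .
\]
For $|s|\ge|t|$, Lemma~\ref{lem:bm} shows that the middle term contributes at
least $(s-t)^2\min(p^2,\lambda^2s^2)$ to $\E(G(s,p)-G(t,q))^2$. Hence $G$ is
dominating: this is immediate if $p\le\lambda|s|$, and follows from
\eqref{eq:scalar} otherwise.

For each $k$, let the $G_{kj}$ be independent copies of $G$ with
$\lambda=\mu/4$, where $\mu=\sigma_k/6+bL$. Put $\zeta=\max(\xi-8,0)$. By
\eqref{eq:drift} and $\xi\le8+\zeta$,
\[
 H\bigl(s,\min(p,\lambda|s|)\bigr)
 \le\mu s^2+\frac2\mu\bigl(8\lambda^2s^2+\zeta p^2\bigr)
 =2\mu s^2+\frac2\mu\,\zeta p^2 .
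\]
Since $\PP(\zeta>u)\le2e^{-8-u}$ for $u\ge0$, we have
\[
 \E e^{\theta\zeta}\le1+\frac{2e^{-8}\theta}{1-\theta}\le\exp(4e^{-8}\theta)
 \qquad(0\le\theta\le\tfrac12).
\]
For independent copies $\zeta_j$ of $\zeta$, Jensen's inequality then gives
\[
 \E\max_{a\in\F_k}\sum_ja_j^2\zeta_j
 \le2b^2\ln\sum_{a\in\F_k}\prod_j\E e^{a_j^2\zeta_j/(2b^2)}
 \le4e^{-8}\sigma_k^2+b^2L^2 .
\]
Bound the middle term of $W_k$ by \eqref{eq:conv}, and the other two terms as
in \eqref{eq:three}. Using $\mu\ge\sigma_k/6$ and $\mu\ge bL$, we get
\begin{align*}
 \E\sup_{x\in T}W_k(x)
 &\le(\sigma_k+bL)+2\mu+\frac2\mu\bigl(4e^{-8}\sigma_k^2+b^2L^2\bigr)
   +\frac{4b\sigma_kL}{\mu}\\
 &\le\Bigl(\frac43+48e^{-8}\Bigr)\sigma_k+29\,bL
 \le\sqrt2\,\sigma_k+29\,bL .
\end{align*}
Lemma~\ref{lem:comp} now gives \eqref{eq:opt}, because $29\sqrt2<42$.
\end{proof}

\end{document}
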